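\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{lemma}{section}

\begin{document}

\title{A Short Proof of the Rigidity of the Hexagonal Triangulation of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Gu and Sun~\cite{WGS} proved that a uniformly acute hexagonal triangulation of the Euclidean plane in the PL conformal class of the regular one is itself regular. We give a short, self-contained proof of their theorem. Among all such triangulations we maximize, allowing limits, the increment of the conformal factor in one lattice direction. By the law of sines the maximizer is invariant under a similarity, and by a count of areas this similarity cannot expand.
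\end{abstract}

\section{Introduction}

\subsection{PL conformal metrics}

A \emph{PL metric} on a triangulated surface gives each edge $ij$ a length $\ell_{ij}>0$ in such a way that every face $ijk$ becomes a Euclidean triangle. It is \emph{flat} if the angles at each vertex add up to $2\pi$. Following Luo~\cite{Luo}, we call $\ell$ and $\tilde\ell$ \emph{PL conformal} when $\tilde\ell_{ij}=e^{w_i+w_j}\ell_{ij}$ on every edge, where $w$ is a real function on the vertices, the \emph{PL conformal factor}.

We consider only the hexagonal triangulation $T$ of the plane. Its vertex set is the lattice
$$
V=\mathbb{Z}+\mathbb{Z}\omega,\qquad \omega=e^{2\pi\sqrt{-1}/3},
$$
and its edges join lattice points at distance $1$. The \emph{regular} metric on $T$ is $\ell\equiv1$.

\subsection{The theorem and earlier proofs}

Rodin and Sullivan~\cite{RS} showed that the hexagonal circle packing of the plane is rigid. Luo conjectured the analogous statement for PL conformal metrics, and the first result on his conjecture was the following.

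\begin{theorem}[Wu, Gu and Sun~\cite{WGS}]
\label{thm:main}
Let $\ell$ be a PL metric on $T$ such that
\begin{itemize}
\item[(1)] $\ell_{ij}=e^{w_i+w_j}$ for some $w:V\to\mathbb{R}$,
\item[(2)] the plane with the metric $\ell$ is isometric to $\mathbb{C}$, and
\item[(3)] the supremum $\theta$ of the inner angles is less than $\pi/2$.
\end{itemize}
Then $w$, and hence $\ell$, is constant.
\end{theorem}

The proof in~\cite{WGS} deforms triangles to obtain a quantitative maximum principle for the differences of $w$. It then finds large regions where the differences in two lattice directions are almost constant. Finally it shows that a nonconstant linear factor gives a spiral that overlaps itself, and that the overlap survives perturbation, uniformly in the second slope.

Several stronger theorems are now known. Dai, Ge and Ma~\cite{DGM} and Luo, Sun and Wu~\cite{LSW} weakened (3) to the Delaunay condition, again by reducing to linear factors and their spirals. Wu~\cite{Wu} and Dai and Wu~\cite{DW} treated triangulations that need not be hexagonal, using extremal length and hyperbolic maximum principles in the manner of He~\cite{He}. Recently Hua and Zhou~\cite{HZ} proved, by an energy estimate iterated over scales, that flatness alone forces $w$ to be linear.

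Our purpose is to simplify the proof of Theorem~\ref{thm:main}. The closest earlier arguments are those of~\cite{WGS} and~\cite[Section~4]{LSW}. From~\cite{WGS} we take the idea of applying a maximum principle to a difference of $w$, and that of realizing a lattice translation by a similarity. From~\cite[Lemma~4.5]{LSW} we take the idea of passing to a limit in which the supremum of that difference is attained.

There are two simplifications. First, \emph{one lattice direction is enough}: a single constant positive difference is already excluded by an area count. We therefore never produce a linear factor, and need no second limit, analysis of spirals or perturbation argument. Second, the maximum principle is read off from the law of sines, so no triangle is deformed and no angle is differentiated. The proof uses no result from the papers above.

\section{Outline of the proof}

Under (3), every angle is at least $\pi-2\theta$. We fix $\delta=\pi-2\theta>0$ and work in the following class. Its members are not required to cover the plane, which makes it easy to take limits.

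\begin{definition}
A \emph{layout} is a pair of functions $z:V\to\mathbb{C}$ and $w:V\to\mathbb{R}$ such that
\begin{itemize}
\item[(a)] $|z_i-z_j|=e^{w_i+w_j}$ for every edge $ij$,
\item[(b)] for every face $ijk$, the triangle $z_iz_jz_k$ has all its angles in $[\delta,\pi/2]$, and
\item[(c)] the triangles of distinct faces have disjoint interiors.
\end{itemize}
\end{definition}

By (c), the triangles of two adjacent faces lie on opposite sides of their common edge. So $z$ either preserves the orientation of every face or reverses that of every face. The six angles at a vertex therefore add up to a positive multiple of $2\pi$, and by (b) this sum is $2\pi$.

Let $c$ be one of the six unit vectors of $V$, and write $\Delta_cw(i)=w_{i+c}-w_i$. We first choose a layout and a vertex that make this difference as large as possible.

\begin{lemma}
\label{lemma:extremal}
If layouts exist, then the supremum of $\Delta_cw(i)$ over all layouts $(z,w)$ and all $i\in V$ is finite and attained.
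\end{lemma}

A maximum principle then spreads the extreme value over the whole lattice.

\begin{lemma}
\label{lemma:max}
If $(z,w)$ is a layout and $\Delta_cw$ has a maximum on $V$, then $\Delta_cw$ is constant.
\end{lemma}

Lastly, a positive constant would crowd infinitely many triangles of a definite size into one disk.

\begin{lemma}
\label{lemma:area}
If $(z,w)$ is a layout and $\Delta_cw\equiv M$, then $M\le0$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm:main}.~~}
Let $z_i$ be the image of the vertex $i$ under the isometry in (2). Then $(z,w)$ is a layout. Let $M$ be the supremum in Lemma~\ref{lemma:extremal}. Lemmas~\ref{lemma:max} and~\ref{lemma:area}, applied to a layout that attains $M$, give $M\le0$. Hence the given factor satisfies $w_{i+c}\le w_i$ for all $i$. This holds for each of the six unit vectors $c$, so $w$ takes equal values at the two ends of every edge. $\square$

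\section{The extremal layout (Lemmas~\ref{lemma:extremal} and~\ref{lemma:max})}

Let $\alpha_i,\alpha_j,\alpha_k$ be the angles of the triangle $z_iz_jz_k$ of a layout. The side opposite $z_i$ has length $e^{w_i+w_j+w_k}e^{-w_i}$, so the law of sines reads
\begin{equation}
\label{eq:sine}
e^{w_i}\sin\alpha_i=e^{w_j}\sin\alpha_j=e^{w_k}\sin\alpha_k .
\end{equation}

\subsection{Proof of Lemma~\ref{lemma:extremal}}

If $(z,w)$ is a layout and $p\in V$, then
$$
i\mapsto\bigl(e^{-2w_p}(z_{i+p}-z_p),\ w_{i+p}-w_p\bigr)
$$
is a layout whose difference at $0$ equals $\Delta_cw(p)$. So it suffices to maximize $\Delta_cw(0)$ over the layouts with $z_0=0$ and $w_0=0$.

By \eqref{eq:sine} and (b), $|w_i-w_j|\le-\log\sin\delta$ on every edge. Following an edge path from $0$ to $i$, we bound $|w_i|$, and then by (a) also $|z_i|$, in terms of $i$ and $\delta$ only. By the diagonal argument, a maximizing sequence has a subsequence that converges at every vertex.

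The limit satisfies (a). In particular its edges have positive length, so the angles converge and (b) holds. It also satisfies (c), because a point interior to two limit triangles would eventually be interior to both approximating triangles. Thus the limit is a layout, and it attains the supremum. $\square$

\subsection{Proof of Lemma~\ref{lemma:max}}

Put $u=\Delta_cw$ and let $i$ be a maximum point of $u$. Take a face $ijk$, and let $\alpha'_i,\alpha'_j,\alpha'_k$ be the angles of the triangle $z_{i+c}z_{j+c}z_{k+c}$. Dividing \eqref{eq:sine} for this triangle by \eqref{eq:sine} for $z_iz_jz_k$ gives
\begin{equation}
\label{eq:ratio}
e^{u_i}\frac{\sin\alpha'_i}{\sin\alpha_i}
=e^{u_j}\frac{\sin\alpha'_j}{\sin\alpha_j}
=e^{u_k}\frac{\sin\alpha'_k}{\sin\alpha_k}.
\end{equation}
As $u_i\ge u_j,u_k$, the first of the three ratios of sines is the smallest.

Suppose that $\alpha'_i\ge\alpha_i$. The sine is strictly increasing on $[0,\pi/2]$, so all three ratios are at least $1$, and therefore $\alpha'_j\ge\alpha_j$ and $\alpha'_k\ge\alpha_k$. Both triangles have angle sum $\pi$, so corresponding angles are equal, and \eqref{eq:ratio} gives $u_j=u_k=u_i$. We have shown that in each face at $i$,
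$$
\text{either}\quad\alpha'_i<\alpha_i,\qquad\text{or}\quad\alpha'_i=\alpha_i\ \text{ and }\ u_j=u_k=u_i .
$$
The angle sums at $z_i$ and at $z_{i+c}$ are both $2\pi$, so the second alternative holds in all six faces. Thus the neighbors of a maximum point are maximum points, and $u$ is constant. $\square$

\section{Consequence of $\Delta_cw$ being constant (Lemma~\ref{lemma:area})}

\subsection{Proof of Lemma~\ref{lemma:area}}

Suppose $M>0$. By (a), shifting the indices by $c$ multiplies every edge length by $e^{2M}$. So each triangle $z_iz_jz_k$ is carried to $z_{i+c}z_{j+c}z_{k+c}$ by a similarity of ratio $e^{2M}$. This similarity is complex affine, as the two triangles have the same orientation. The similarities of adjacent faces agree at two points, so all of them are a single map $\zeta\mapsto a\zeta+b$ with $|a|=e^{2M}>1$. Moving the origin to its fixed point, we have
$$
z_{i+c}=az_i\qquad\text{for all } i\in V.
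$$

No $z_i$ is zero, because $z_{i+c}\ne z_i$. Hence each of the infinitely many lattice rows $p+\mathbb{Z}c$ contains a vertex $i$ with $1\le|z_i|<|a|$. With $s=|a-1|>0$, such a vertex satisfies
$$
s\le|z_{i+c}-z_i|\le s|a| .
$$
For each of these vertices take the face of $T$ to the left of the edge from $i$ to $i+c$. These faces are distinct, since a face has only one edge parallel to $c$. By (b) and the law of sines, the sides of their triangles lie between $s\sin\delta$ and $s|a|/\sin\delta$. So we have infinitely many triangles, each of area at least $\frac12s^2\sin^2\delta$, inside the disk $|\zeta|\le|a|+s|a|/\sin\delta$. This contradicts (c). $\square$

\end{document}
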